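\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}

\title[Hypersurfaces without closed characteristics]{Hypersurfaces without closed characteristics in contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hypersurface in a contact manifold carries a singular one-dimensional foliation, its characteristic foliation. We prove that, in any contact manifold of dimension at least five, every closed hypersurface can be moved by a $C^0$-small isotopy until this foliation has no closed leaf and only as many singular points as two Euler numbers impose. This solves the Seifert problem for characteristic foliations in every isotopy class. The statement is false in dimension three. We also construct contact flows without zeros or periodic orbits on the standard spheres of dimension $4k+3\geq 7$.
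\end{abstract}

\maketitle

\section{Introduction}

We determine when a closed hypersurface in a contact manifold of dimension at least five can be isotoped so that its characteristic foliation has neither a singular point nor a closed leaf. The only obstructions are two Euler numbers, and the isotopy can be taken $C^0$-small. The proof rests on two explicit local constructions. One cancels singular points which need not be joined by a leaf. The other traps an open set of leaves without creating singular points.

In dimension three, singular points and closed leaves carry much of the rigidity of contact structures. Giroux's elimination lemma \cite{Giroux91} cancels two singular points only along a separatrix, and inequalities of Bennequin type \cite{Giroux01} force singular points or closed leaves on whole isotopy classes of tori. It is natural to ask whether any such rigidity survives in higher dimensions. This is the analogue, for characteristic foliations, of Seifert's question on the existence of periodic orbits. For smooth flows, Seifert's question was answered negatively by Wilson \cite{Wilson66} and K.~Kuperberg \cite{Kuperberg94}. For hypersurfaces in symplectic manifolds, counterexamples are due to Ginzburg \cite{Ginzburg97} and Herman \cite{Herman99}, and in $\R^4$ to Ginzburg and G\"urel \cite{GG03} in class $C^2$; a smooth example in dimension four appears in the recent preprint \cite{Seifert4}.

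For hypersurfaces in contact manifolds, the two features have so far been removed separately. Honda and Huang \cite{HH19} introduced plugs for characteristic foliations and used them to make the foliation gradient-like by a $C^0$-small isotopy; Eliashberg and Pancholi \cite{EP22} gave a second proof. No closed leaf remains, but the plugs work by creating many singular points. In the other direction, a hypersurface has no singular point if and only if it is transverse to the contact structure. Gromov's $h$-principle for transverse maps \cite[Section 14.2]{EM02} produces immersions only. Cardona and Presas \cite{CP22} proved an $h$-principle for transverse embeddings which applies to hypersurfaces when the complement is overtwisted, and which does not control the leaves. We also recall that plugs for abstract even-contact structures on $4$-manifolds are considered in del Pino's thesis \cite{delPino17}. There, no ambient contact manifold restricts the deformation. To our knowledge, the problem of removing singular points and closed leaves together was open even for hypersurfaces in the standard $\R^5$.

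Our plug is the lift to a cosphere bundle of the plugs of Wilson and Kuperberg, embedded along a Legendrian Whitney sphere. We distribute its copies along transverse discs as in \cite{Wilson66} and \cite{EP22}. The cancellation of singular points uses a small and rapidly turning spiral, an idea which goes back to Nash \cite{Nash54}.

\subsection*{Outline}
The results are stated in Section \ref{s_results}, and Section \ref{s_background} collects the background. In Section \ref{s_cosphere} we study the basic example, hypersurfaces in cosphere bundles. Section \ref{s_applications} contains the applications, the flows on spheres and the counterexample in dimension three. In Section \ref{s_proof} we reduce the main theorem to two local statements, which are proved in Sections \ref{s_plug} and \ref{s_elimination}.

\section{Main results}\label{s_results}

\subsection{Characteristic foliations}
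All objects are of class $C^\infty$. Let $(M,\xi=\ker\alpha)$ be a contact manifold of dimension $2n+1$, let $\Sigma\subset M$ be a cooriented hypersurface and let $\beta=\alpha_{|\Sigma}$. A \emph{singular point} of $\Sigma$ is a zero of $\beta$. It is \emph{positive} or \emph{negative} according to whether the coorientations of $\Sigma$ and $\xi$ agree or not. It is \emph{non-degenerate} if it is a transverse zero of $\beta$, and its \emph{index} $\pm1$ is then the Poincar\'e--Hopf index of $\beta$. Away from the singular points, the kernel of $\d\beta_{|\ker\beta}$ is a line field. Its integral curves are the \emph{characteristics} of $\Sigma$, and they form the \emph{characteristic foliation}. A characteristic is \emph{closed} if it is a circle. We call $\Sigma$ \emph{aperiodic} if it has no singular point and no closed characteristic.

We orient $M$ by $\alpha\wedge(\d\alpha)^n$, $\xi$ by $(\d\alpha)^n$, and $\Sigma$ by its coorientation. If $\Sigma$ is closed, we denote by $\chi(\Sigma)$ its Euler characteristic and by $e(\Sigma)$ the Euler number of $\xi_{|\Sigma}$.

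Fix a Riemannian metric on $M$. A property is achieved by a \emph{$C^0$-small isotopy} if, for every $\epsilon>0$, it is achieved by an isotopy of $M$ which has compact support in the $\epsilon$-neighbourhood of $\Sigma$ and moves each point by less than $\epsilon$.

\subsection{Main theorem}

\begin{theorem}\label{t_main}
Let $\Sigma$ be a closed connected cooriented hypersurface in a contact manifold $(M,\xi=\ker\alpha)$ of dimension at least $5$. A $C^0$-small isotopy takes $\Sigma$ to a hypersurface $\Sigma'$ such that
\begin{itemize}
\item $\Sigma'$ has no closed characteristic;
\item $\Sigma'$ has exactly $\max(|\chi(\Sigma)|,|e(\Sigma)|)$ singular points, all non-degenerate.
\end{itemize}
If $\Sigma$ has no singular point, the isotopy can be chosen through hypersurfaces without singular points.
\end{theorem}

The number of non-degenerate singular points cannot be lowered (Lemma \ref{l_euler}). Nothing is assumed on $\xi$, which may be tight or fillable. The theorem is proved in Sections \ref{s_proof} to \ref{s_elimination}.

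\begin{corollary}\label{c_criterion}
For $\Sigma$ as in Theorem \ref{t_main}, the following are equivalent:
\begin{enumerate}
\item $\chi(\Sigma)=e(\Sigma)=0$;
\item $\Sigma$ is isotopic to an aperiodic hypersurface;
\item a $C^0$-small isotopy makes $\Sigma$ aperiodic.
\end{enumerate}
If $\Sigma$ bounds a compact domain, for instance if $M=\R^{2n+1}$, these conditions reduce to $\chi(\Sigma)=0$.
\end{corollary}

\subsection{Liouville forms and contact flows}
The cancellation of singular points also applies to Liouville forms. In contrast with Weinstein structures, they satisfy no Morse inequalities.

\begin{corollary}\label{c_liouville}
Let $(W,\lambda)$ be a connected Liouville domain of dimension at least $4$. There exists a $C^0$-small function $h$, supported in the interior of $W$, such that $\lambda+\d h$ has exactly $|\chi(W)|$ zeros, all non-degenerate.
\end{corollary}

A function $H$ on $M$ determines a contact vector field $X_H$ by $\alpha(X_H)=H$. The orbits of $X_H$ which are tangent to $\xi$ are those contained in $H^{-1}(0)$.

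\begin{corollary}\label{c_hamiltonian}
Assume that $M$ is closed, of dimension at least $5$, and that $H^{-1}(0)$ is a connected regular level with zero Euler characteristic. There exists a diffeomorphism $\phi$, arbitrarily $C^0$-close to the identity, such that $X_{H\circ\phi}$ has no zero and no periodic orbit tangent to $\xi$.
\end{corollary}

This corollary does not control the periodic orbits transverse to $\xi$, and we do not solve the Seifert problem for contact flows on general manifolds. On half of the standard spheres, a direct construction does solve it.

\begin{theorem}\label{t_sphere}
For every $k\geq1$, the standard contact sphere $S^{4k+3}$ carries a contact vector field with no zero and no periodic orbit.
\end{theorem}

The Hamiltonian of such a vector field must vanish somewhere, since every Reeb flow on the standard sphere has a periodic orbit (Rabinowitz \cite{Rabinowitz78}).

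\subsection{Two limits of the main theorem}
The restriction on the dimension is necessary.

\begin{proposition}\label{p_three}
In $T^2\times\R$ with the contact form $\cos(x)\d y+\sin(x)\d t$, the torus $\Sigma=\{t=0\}$ satisfies $\chi(\Sigma)=e(\Sigma)=0$ and is not isotopic to an aperiodic torus.
\end{proposition}

Moreover, the isotopy cannot in general be $C^1$-small. The characteristic line at a point depends only on the tangent space of $\Sigma$. A $C^1$-small isotopy therefore changes return maps by a $C^0$-small amount. By the invariance of the fixed point index, it cannot remove all closed characteristics near a hyperbolic one.

\section{Contact geometry and plugs}\label{s_background}

\subsection{Singular points}
We refer to \cite{Geiges08} for general background. Let $\omega$ be a positive volume form on $\Sigma$. The characteristic foliation is directed by the vector field $X$ such that
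\begin{equation}\label{e_X}
\iota_X\omega=\beta\wedge(\d\beta)^{n-1},
\end{equation}
and the zeros of $X$ are the singular points. The Reeb vector field of $\alpha$ is positively transverse to $\Sigma$ exactly where $(\d\beta)^n>0$. In particular, $\d\beta$ is symplectic near the singular points. After a $C^\infty$-small isotopy of a closed hypersurface, all the zeros of $X$ are hyperbolic, hence non-degenerate \cite[Section 3.1]{EP22}. The next three lemmas are standard.

\begin{lemma}\label{l_euler}
Assume that $\Sigma$ is closed and that its singular points are non-degenerate. Let $d_\pm$ be the sum of the indices of the singular points of sign $\pm$. Then $2d_\pm=\chi(\Sigma)\pm e(\Sigma)$. In particular, $|d_+|+|d_-|=\max(|\chi(\Sigma)|,|e(\Sigma)|)$.
\end{lemma}

\begin{proof}
Near a singular point, $\iota_X\d\beta$ is a non-zero multiple of $\beta$. As $\Sigma$ has even dimension and an invertible antisymmetric matrix has positive determinant, $X$ and $\beta$ have the same index. Now $X$ is a section of both $T\Sigma$ and $\xi_{|\Sigma}$. At a singular point these bundles have the same fibre, and their orientations agree if and only if the point is positive. Thus $\chi(\Sigma)=d_++d_-$ and $e(\Sigma)=d_+-d_-$.
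\end{proof}

\begin{lemma}\label{l_level}
At a point of $H^{-1}(0)$, the vector $X_H$ is non-zero if and only if $\d H_{|\xi}\neq0$. Near such a point, $H^{-1}(0)$ is a hypersurface without singular points and $X_H$ directs its characteristic foliation.
\end{lemma}

\begin{proof}
Along $H^{-1}(0)$ we have $X_H\in\xi$ and $(\iota_{X_H}\d\alpha)_{|\xi}=-\d H_{|\xi}$. This gives the first claim. It also shows that $\xi\cap\ker\d H$ is the $\d\alpha$-orthogonal of $X_H$ in $\xi$, which gives the second.
\end{proof}

\subsection{Local models}

\begin{lemma}\label{l_graph}
Assume that $\d\beta$ is symplectic along a compact subset of $\Sigma$. This subset has a neighbourhood $U\times(-a,a)$ in $M$ in which $\Sigma=\{\tau=0\}$ and $\alpha=\d\tau+\beta$, where $\tau$ is the last coordinate. If $h$ is a $C^0$-small function with compact support in $U$, a $C^0$-small isotopy replaces $U$ by the graph of $h$, on which $\alpha$ induces $\beta+\d h$.
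\end{lemma}

\begin{proof}
Use the Reeb flow to define $\tau$, and move $\Sigma$ along $\partial_\tau$.
\end{proof}

Away from the singular points, our model is the hyperplane
\[P=\{z_1=0\}\subset\Big(\R^{2n+1},\ \alpha_{\mathrm{st}}=\d\tau+\sum_{i=1}^n z_i\,\d s_i\Big).\]
Its characteristics are the lines directed by $\partial_{s_1}$. The following statement is the homogeneous Darboux theorem \cite[Theorem 21.3.1]{Hormander85}, applied in the symplectisation to a defining function of $\Sigma$.

\begin{lemma}\label{l_box}
Every non-singular point of $\Sigma$ has a neighbourhood in $M$ which is contactomorphic to an open subset of $(\R^{2n+1},\ker\alpha_{\mathrm{st}})$, in such a way that $\Sigma$ corresponds to $P$.
\end{lemma}

\subsection{Plugs}
Let $Q=[-1,1]\times D^n\subset\R^{n+1}$, with coordinate $x_1$ on the first factor.

\begin{theorem}[Wilson \cite{Wilson66}, K.~Kuperberg \cite{Kuperberg94}]\label{t_WK}
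For $n\geq2$, there exists a nowhere vanishing vector field $Y$ on $Q$ such that
\begin{itemize}
\item[(W1)] $Y=\partial_{x_1}$ near $\partial Q$;
\item[(W2)] $Y$ has no periodic orbit;
\item[(W3)] if the orbit of $(-1,y)$ reaches $\{1\}\times D^n$, it does so at $(1,y)$;
\item[(W4)] for all $y$ in a non-empty open set $O_Y$, the orbit of $(-1,y)$ does not reach $\{1\}\times D^n$.
\end{itemize}
Every closed connected manifold of dimension at least $3$ with zero Euler characteristic carries a vector field with no zero and no periodic orbit.
\end{theorem}

For $n\geq3$, $Y$ is Wilson's plug. For $n=2$, Wilson's plug satisfies (W1), (W3) and (W4) and has finitely many periodic orbits. One breaks each of them with a Kuperberg plug, which preserves these three conditions. See also \cite{KK96}.

We now define plugs for characteristic foliations. A \emph{box} in $\Sigma$ is an embedded copy of $[-1,1]\times N$, where $N$ is a compact $(2n-1)$-manifold with boundary, in which the segments $[-1,1]\times\{y\}$ are arcs of characteristics. Suppose that a new hypersurface is obtained by replacing the box by a compact piece $\Pi$ which coincides with it near its boundary. We say that $\Pi$ is a \emph{plug} if, for some non-empty open subset $O$ of the interior of $N$,
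\begin{itemize}
\item[(P1)] $\Pi$ contains no singular point and no closed characteristic;
\item[(P2)] if an arc of characteristic in $\Pi$ has both endpoints in $\{\pm1\}\times N$, these endpoints are $(-1,y)$ and $(1,y)$ for some $y\notin O$.
\end{itemize}
The open subset $(-1,1)\times O$ of $\Sigma$ is the \emph{trap} of the plug.

\begin{lemma}\label{l_insertion}
Let $\Sigma'$ be obtained from $\Sigma$ by replacing finitely many disjoint boxes by plugs. If every closed characteristic of $\Sigma$ meets a trap, then $\Sigma'$ has no closed characteristic.
\end{lemma}

\begin{proof}
By (P1), a closed characteristic of $\Sigma'$ is not contained in a plug. It thus meets the plugs in finitely many arcs as in (P2). Replace each arc by the segment $[-1,1]\times\{y\}$ with the same endpoints. The result is a closed characteristic of $\Sigma$ which meets the boxes only along these segments, and so avoids all the traps.
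\end{proof}

\section{Hypersurfaces in cosphere bundles}\label{s_cosphere}

Let $n\geq2$. We identify the cosphere bundle of $\R^{n+1}$ with $\R^{n+1}\times S^n$, with coordinates $x=(x_0,\dots,x_n)$ and $u=(u_0,\dots,u_n)$ and contact form $\langle u,\d x\rangle$. To a nowhere vanishing vector field $Y$ on $\R^{n+1}$ we associate
\[\Sigma_Y=\{(x,u),\ \langle u,Y(x)\rangle=0\}.\]
The flow of $Y$ acts on cooriented tangent hyperplanes. This action is generated by the contact vector field with Hamiltonian $\langle u,Y(x)\rangle$, which projects to $Y$ and hence does not vanish. By Lemma \ref{l_level}, the hypersurface $\Sigma_Y$ has no singular point and its characteristics project to orbits of $Y$.

For $Y=\partial_{x_1}$ we obtain $\Sigma_0=\{u_1=0\}$. The part of $\Sigma_0$ over $Q$ is a box $[-1,1]\times N$ with $N=D^n\times S^{n-1}$. Vector fields on $Q$ satisfying (W1) are extended by $\partial_{x_1}$ outside $Q$.

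\begin{proposition}\label{p_cosphere}
There exists an isotopy of $\R^{n+1}\times S^n$, supported in the interior of $Q\times S^n$, which moves $\Sigma_0$ through hypersurfaces without singular points and replaces this box by a plug.
\end{proposition}

\begin{proof}
Let $Y$ be given by Theorem \ref{t_WK}. We first arrange that $Y$ is homotopic to $\partial_{x_1}$ through nowhere vanishing vector fields, relative to a neighbourhood of $\partial Q$. The obstruction is the class $[Y]\in\pi_{n+1}(S^n)$ of $Y/|Y|$. Let $r$ be the reflection $x_1\mapsto-x_1$ and let $\overline Y=-r_*Y=(-r)\circ Y\circ r$. Composition with $r$ on the right changes the sign of a class. Composition with $-r$ on the left acts trivially: for $n=2$ this map is a rotation about the $x_1$-axis, and for $n\geq3$ the group has order two. Thus $[\overline Y]=-[Y]$. The field $\overline Y$ satisfies (W1), (W2) and (W3). Placing $\overline Y$ after $Y$ and rescaling, we obtain a field with trivial class which satisfies (W1) to (W4). We still call it $Y$.

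Let $Y_t$ be a homotopy as above from $\partial_{x_1}$ to $Y$, and let $\nu_t=Y_t/|Y_t|$. Define $A_t(x)\in SO(n+1)$ by
\[A_0=\Id,\qquad \dot A_t=\big(\dot\nu_t\nu_t^{T}-\nu_t\dot\nu_t^{T}\big)A_t.\]
Then $A_t\partial_{x_1}=\nu_t$, and $A_t=\Id$ outside a compact subset of the interior of $Q$. The isotopy $(x,u)\mapsto(x,A_t(x)u)$ takes $\Sigma_0$ to $\Sigma_{Y_t}$, which has no singular point.

Let $\Pi$ be the part of $\Sigma_Y$ over $Q$. Condition (P1) follows from (W2). Consider an arc of characteristic in $\Pi$ with both endpoints in $\{\pm1\}\times N$. By (W1), (W3) and (W4), it projects to an orbit going from $(-1,y)$ to $(1,y)$ with $y\notin O_Y$. The nearby orbits also cross $Q$, so the map from the entrance to the exit is the identity near $y$. Hence the linearised flow along the orbit sends each vector $v$ tangent to $D^n$ to $v$ plus a multiple of $Y$. The covectors at the two endpoints vanish on $Y$, so they are equal. This proves (P2) with $O=O_Y\times S^{n-1}$.
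\end{proof}

\section{Applications and examples}\label{s_applications}

\subsection{Consequences of the main theorem}

\begin{proof}[Proof of Corollary \ref{c_criterion}]
Theorem \ref{t_main} shows that (1) implies (3), which implies (2). Lemma \ref{l_euler} shows that (2) implies (1). If $\Sigma$ is null-homologous, then $e(\Sigma)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_hamiltonian}]
The level $H^{-1}(0)$ bounds a compact domain. By Corollary \ref{c_criterion} we can choose $\phi$ so that the zero level of $H\circ\phi$ is aperiodic. We conclude by Lemma \ref{l_level}.
\end{proof}

Corollary \ref{c_liouville} is proved at the end of Section \ref{s_elimination}.

\subsection{Aperiodic contact flows on spheres}
Here we lift an aperiodic vector field from a Legendrian sphere.

\begin{proof}[Proof of Theorem \ref{t_sphere}]
Let $n=2k+1$. By Theorem \ref{t_WK}, the sphere $S^n$ carries a vector field $V$ with no zero and no periodic orbit. Extend it to a vector field on $\R^{n+1}\setminus\{0\}$, positively homogeneous of degree one. Let $\rho$ be a function equal to $1$ near $0$ and to $0$ on $[\frac12,\infty]$. For $(q,p)\in\R^{n+1}\times\R^{n+1}$, $(q,p)\neq0$, set
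\[H=\langle q,p\rangle+\epsilon F,\qquad
F=\rho\Big(\frac{|p|^2}{|q|^2}\Big)\langle p,V(q)\rangle+\rho\Big(\frac{|q|^2}{|p|^2}\Big)\langle q,V(p)\rangle.\]
The function $H$ is smooth and homogeneous of degree two. Its Hamiltonian flow
\[\dot q=q+\epsilon\,\partial_pF,\qquad \dot p=-p-\epsilon\,\partial_qF\]
commutes with positive homotheties. It therefore induces a contact flow on the space of rays, which is the standard sphere $S^{2n+1}$.

Near $\{q=0\}$ we have $F=\langle q,V(p)\rangle$. By homogeneity and compactness, there is a constant $C$ such that $|\partial_pF|\leq C|q|$ everywhere. Similarly $|\partial_qF|\leq C|p|$. Thus the spheres $\{p=0\}$ and $\{q=0\}$ are invariant. The induced vector fields on them are $\epsilon V$ and $-\epsilon V$. On their complement, the function $\log(|q|/|p|)$ is well defined and its derivative along the flow is at least $2-2C\epsilon$. For $0<\epsilon<1/C$, there is no zero and no periodic orbit.
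\end{proof}

\subsection{Dimension three}
We use the semi-local Bennequin inequality of Giroux \cite[Proposition 4.17]{Giroux01}. Let $\xi$ be a tight $\R$-invariant contact structure on $T^2\times\R$ with dividing set $\Gamma$. If an isotopy takes a simple closed curve $c\subset T^2\times\{0\}$ to a Legendrian curve, then the twisting of $\xi$ along this curve, relative to the image of the torus, is at most $-\frac12 i(c,\Gamma)$. Here $i$ is the geometric intersection number.

\begin{proof}[Proof of Proposition \ref{p_three}]
The contact structure is tight, it contains $\partial_x$, and $\Gamma=\{\sin(x)=0\}$. In particular $e(\Sigma)=0$. Assume that $\Sigma$ is isotopic to an aperiodic torus $\Sigma'$. A foliation of the torus without compact leaf has a closed transversal $C$ meeting every leaf, and the return map to $C$ has irrational rotation number.

The characteristic foliation determines the germ of $\xi$ \cite{Giroux91}. Near $C$, we may thus assume that $\xi=\ker(\d\theta+z\,\d s)$ on $C\times\R^2$ and that $\Sigma'=\{z=0\}$. Replacing $\Sigma'$ by the graph of a small bump function $z=g(s)$ composes the return map with any prescribed small rotation. The rotation number is continuous in such a family, and strictly monotone at irrational values \cite[Section 11.1]{KH95}. It therefore takes rational values with arbitrarily large denominators. We obtain tori isotopic to $\Sigma$ with closed characteristics in infinitely many homology classes, one of which intersects $\Gamma$ essentially. A closed characteristic is Legendrian and has zero twisting relative to the torus. This contradicts Giroux's inequality.
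\end{proof}

\section{Proof of the main theorem}\label{s_proof}

From now on $n\geq2$. We first cancel as many singular points as possible, with no control on the characteristics. We then destroy all closed characteristics with plugs. The two steps rely on the following propositions.

\begin{proposition}\label{p_elimination}
Let $\Sigma$ be a connected cooriented hypersurface with finitely many singular points. Let $p$ and $q$ be non-degenerate singular points with the same sign and opposite indices. There is a $C^0$-small isotopy, fixed near the other singular points, which removes $p$ and $q$ and creates no singular point.
\end{proposition}

\begin{proposition}\label{p_model}
There exists a compactly supported isotopy of $\R^{2n+1}$ which moves $P$ through hypersurfaces without singular points and replaces a box of $P$ by a plug.
\end{proposition}

They are proved in Sections \ref{s_elimination} and \ref{s_plug} respectively. The plug of Proposition \ref{p_model} can be made small, but its trap shrinks with it. We must check that disjoint small copies can still intercept all the characteristics crossing a given transversal.

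\subsection{Copies of the plug}
Write $\R^{2n+1}=G\times\R^2$, where $(s_1,z_1)$ are the coordinates of $\R^2$. We give $G=\R\times\R^{n-1}\times\R^{n-1}$ the Heisenberg group law
\[(\tau,s,z)(\tau',s',z')=(\tau+\tau'-\langle z,s'\rangle,\,s+s',\,z+z').\]
Lebesgue measure is left-invariant, and the maps $\delta_r(\tau,s,z)=(r^2\tau,rs,rz)$ are automorphisms. The following maps preserve both $\ker\alpha_{\mathrm{st}}$ and $P$:
\begin{itemize}
\item left translations of $G$;
\item translations in $s_1$;
\item the dilations $\Delta_r(g,s_1,z_1)=(\delta_r(g),rs_1,rz_1)$, for $r>0$.
\end{itemize}
We choose a compact set $C\times[-L,L]^2$ containing the box and the support of the isotopy of Proposition \ref{p_model}. A \emph{copy} of the plug is the image of this set, with its box, trap and isotopy, by a composition of the maps above.

\begin{lemma}\label{l_copies}
Let $K\subset G$ be compact and $s^*\in\R$. Every neighbourhood of $K\times\{(s^*,0)\}$ contains finitely many disjoint copies of the plug, of arbitrarily small diameter, such that each line $\{g\}\times\R\times\{0\}$ with $g\in K$ meets one of their traps.
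\end{lemma}

\begin{proof}
We may assume that $s^*=0$. The trap is open in $P$, so its projection $U$ to $G$ is open. After a left translation, $U$ contains the identity. Choose a bounded open neighbourhood $V$ of the identity with $VV^{-1}\subset U$.

Fix $r>0$. Let $\{g_i\}$ be a maximal subset of $\delta_r^{-1}(K)$ such that the sets $g_iV$ are disjoint. It is finite, for reasons of volume. By maximality, the sets $g_iVV^{-1}\subset g_iU$ cover $\delta_r^{-1}(K)$. If $g_iC$ meets $g_jC$, then $g_jV\subset g_iCC^{-1}V$. For a given $i$, the number of such indices $j$, including $j=i$, is thus at most
\[m=\big\lceil\operatorname{vol}(CC^{-1}V)/\operatorname{vol}(V)\big\rceil,\]
which does not depend on $r$. We can therefore choose, one after the other, integers $m_i\in\{1,\dots,m\}$ such that $m_i\neq m_j$ whenever $i\neq j$ and $g_iC$ meets $g_jC$.

Translate the plug by $g_i$ in $G$ and by $3Lm_i$ in $s_1$. These copies are disjoint, and every line over $\delta_r^{-1}(K)$ meets one of their traps. Now apply $\Delta_r$. The $i$-th copy is then contained in
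\[\delta_r(g_i)\,\delta_r(C)\times[0,(3m+1)Lr]\times[-Lr,Lr],\]
with $\delta_r(g_i)\in K$. As $r\to0$, these sets approach $K\times\{(0,0)\}$ and their diameters tend to zero uniformly.
\end{proof}

\subsection{Removing the closed characteristics}

\begin{proof}[Proof of Theorem \ref{t_main}]
After a $C^\infty$-small isotopy, all the zeros of $X$ are hyperbolic. We apply Proposition \ref{p_elimination} as long as there are two singular points with the same sign and opposite indices. By Lemma \ref{l_euler}, we are left with $\max(|\chi(\Sigma)|,|e(\Sigma)|)$ singular points, and they are still hyperbolic. If $\Sigma$ had no singular point, we skip this step.

By the Hartman--Grobman theorem, the singular points have disjoint open neighbourhoods which contain no closed characteristic. Every closed characteristic meets the complement $\Sigma_c$ of these neighbourhoods, which is compact. By Lemma \ref{l_box} and a dilation, there are finitely many contact charts $D_j\times(-2,2)^2$, with $D_j$ open in $G$, in which $\Sigma$ corresponds to $P$, and compact sets $K_j\subset D_j$ such that the sets $K_j\times[-1,1]\times\{0\}$ cover $\Sigma_c$.

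We construct, by induction on $j$, a finite family of disjoint compact discs in $\Sigma$ transverse to the characteristics. Let $g\in K_j$. The segment $\{g\}\times[-1,1]\times\{0\}$ meets the discs coming from the previous charts in finitely many points. Hence there are a closed ball $B\subset D_j$ centred at $g$ and an open interval $J\subset[-1,1]$ such that $B\times J\times\{0\}$ avoids these discs. Finitely many such balls cover $K_j$. For each of them we add a disc $B\times\{(s^*,0)\}$ with $s^*\in J$, choosing distinct values of $s^*$.

The discs have disjoint neighbourhoods in $M$, each contained in the corresponding chart. We apply Lemma \ref{l_copies} in each of these neighbourhoods and perform all the isotopies. Their supports are disjoint and arbitrarily small, so the total isotopy is $C^0$-small. At no time does it create or modify a singular point.

A closed characteristic of $\Sigma$ meets $\Sigma_c$. It thus contains a segment $\{g\}\times(-2,2)\times\{0\}$ with $g\in K_j$ for some $j$, and so it meets a trap. By Lemma \ref{l_insertion}, the new hypersurface has no closed characteristic.
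\end{proof}

\section{Embedding the plug}\label{s_plug}

In this section we prove Proposition \ref{p_model}. The isotopy of Proposition \ref{p_cosphere} sweeps out whole fibres of the cosphere bundle, so it is not enough to embed a neighbourhood of the box. We need to embed a neighbourhood of a fibre, compatibly with the hypersurfaces.

\begin{lemma}\label{l_embedding}
There exist a neighbourhood $\mathcal V$ of $\{0\}\times S^n$ in $\R^{n+1}\times S^n$ and an embedding $\Phi:\mathcal V\to\R^{2n+1}$ such that $\Phi^*\alpha_{\mathrm{st}}=\langle u,\d x\rangle$ and $\Phi^{-1}(P)=\Sigma_0\cap\mathcal V$.
\end{lemma}

\begin{proof}
Let $\zeta=\langle x,u\rangle$ and $v=x-\zeta u$. The coordinates $(u,v,\zeta)$ identify $\R^{n+1}\times S^n$ with $T^*S^n\times\R$, and
\[\langle u,\d x\rangle=\d\zeta-\langle v,\d u\rangle.\]
The fibre $\{x=0\}$ becomes $\{v=0,\ \zeta=0\}$.

Write $u=(u_0,u')$ with $u'=(u_1,\dots,u_n)$, and let $\mu=\sum z_i\,\d s_i$ on $\R^{2n}$. The Whitney immersion $w:S^n\to\R^{2n}$ is given by $z=u'$ and $s=u_0u'$. Its only double point is the image of the poles $u_0=\pm1$. It is Lagrangian, since
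\begin{equation}\label{e_whitney}
w^*\mu=(1-2u_0^2)\,\d u_0=\d\big(u_0-\tfrac23u_0^3\big).
\end{equation}

We choose a field $E_u$ of Lagrangian complements to $\d w(T_uS^n)$ as follows. If $u_1=0$, then
\[\d w(T_uS^n)=\R(\partial_{z_1}+u_0\partial_{s_1})\oplus L_u,\]
where $L_u$ is a Lagrangian subspace of $\R^{2n-2}=\{z_1=s_1=0\}$. We let $E_u$ be the sum of $\R\partial_{s_1}$ and of the Euclidean orthogonal of $L_u$ in $\R^{2n-2}$. Thus $E_u\subset\ker\d z_1$. The Lagrangian complements to a Lagrangian subspace form an affine space, so $E$ extends from the equator $\{u_1=0\}$ to $S^n$.

The map $(u,\eta)\mapsto w(u)+\eta$, for $\eta\in E_u$, is a local diffeomorphism near the zero section of $E$. The zero section and the fibres are Lagrangian for the pull-back of $\d\mu$. By a theorem of Weinstein \cite[Theorem 7.1]{Weinstein71}, a Lagrangian submanifold transverse to a Lagrangian foliation has a neighbourhood symplectomorphic to a neighbourhood of the zero section in its cotangent bundle, by a map which is the identity on the submanifold and takes leaves to fibres. We obtain an immersion $\psi$ of a disc bundle in $T^*S^n$ into $\R^{2n}$ such that
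\[\psi(u,0)=w(u),\qquad\psi(u,v)\in w(u)+E_u,\qquad\psi^*\d\mu=-\d\langle v,\d u\rangle.\]
The function $z_1\circ\psi$ vanishes on $\{u_1=0\}$, so it is the product of $u_1$ and a smooth function. This function equals $1$ on the zero section because $z_1\circ w=u_1$. After shrinking the disc bundle, $z_1\circ\psi$ therefore vanishes exactly on $\{u_1=0\}$.

As $S^n$ is simply connected, $\psi^*\mu=-\langle v,\d u\rangle+\d F$ for some function $F$. Define $\Phi$ by $\tau=\zeta-F(u,v)$ and $(s,z)=\psi(u,v)$. Then $\Phi^*\alpha_{\mathrm{st}}=\d\zeta-\langle v,\d u\rangle$, so $\Phi$ is a local diffeomorphism, and $\Phi^{-1}(P)=\{u_1=0\}$. By (\ref{e_whitney}), $F$ takes different values at the two poles. Thus $\Phi$ is injective on the compact set $\{0\}\times S^n$, and it is an embedding on a neighbourhood of this set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_model}]
The homotheties $(x,u)\mapsto(rx,u)$, $r>0$, preserve the contact structure and $\Sigma_0$. For small $r$ they map $Q\times S^n$ into $\mathcal V$. We conjugate the isotopy of Proposition \ref{p_cosphere} by such a homothety and by $\Phi$, and extend it by the identity.
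\end{proof}

\section{Elimination of singular points}\label{s_elimination}

In this section we prove Proposition \ref{p_elimination}. We join $p$ to $q$ by an arc transverse to $\ker\beta$, and we slice a neighbourhood of this arc so that the restriction of $\beta$ to each slice has a single zero. We then make the curve of these zeros spiral, which changes the remaining component of $\beta$ along it. Reversing the coorientation of $\Sigma$ if necessary, we assume that $p$ and $q$ are positive. We also assume that $p$ has index $+1$ and $q$ has index $-1$.

\subsection{Linear parts}
The \emph{linear part} of $\beta$ at a singular point is the bilinear form $B(v,v')=(\partial_v\beta)(v')$. Its antisymmetric part is the symplectic form $\Omega=\frac12\d\beta$, and the index of the point is the sign of $\det B$.

\begin{lemma}\label{l_components}
Two non-degenerate bilinear forms with antisymmetric part $\Omega$, whose determinants have the same sign, are joined by a path of such forms.
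\end{lemma}

\begin{proof}
Write $B(v,v')=\Omega(v+Av,v')$ with $A$ in the symplectic Lie algebra. We must deform $A$ while avoiding the eigenvalue $-1$, and $\det B$ has the sign of $\det(\Id+A)$. After a perturbation, $A$ has simple eigenvalues. The space is then a symplectic direct sum of invariant subspaces, one for each set of eigenvalues $\{\pm a,\pm\overline a\}$. If $a$ is not real, or if $|a|<1$, we scale the corresponding block to zero. The other blocks are planes on which $A=\operatorname{diag}(a,-a)$ with $a>1$, and we scale them to $a=2$.

On the sum of two such planes, $A=\operatorname{diag}(T,-T^{t})$ in a symplectic basis, with $T=2\,\Id_{\R^2}$. We multiply $T$ by a rotation whose angle goes from $0$ to $\frac\pi2$, and then scale it to zero. We end up with $A=0$, or with a single non-zero block $\operatorname{diag}(2,-2)$. The matrices of the latter type are conjugate under the symplectic group, which is connected. In the two cases $\det(\Id+A)$ equals $1$ and $-3$ respectively.
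\end{proof}

\begin{lemma}\label{l_linear}
After a $C^0$-small isotopy near $p$ and $q$ which creates no singular point, there are vectors $v_p$ and $v_q$ such that the linear parts satisfy
\begin{itemize}
\item $B_p(v_p,v_p)>0$ and $B_q(v_q,v_q)<0$;
\item the symmetric parts of $B_p$ and $B_q$ are positive definite on $\ker B_p(v_p,\cdot)$ and $\ker B_q(v_q,\cdot)$ respectively.
\end{itemize}
\end{lemma}

\begin{proof}
Choose coordinates centred at each of the two points. For large $\kappa$, the forms $\Omega+\kappa\,\Id$ and $\Omega+\kappa\operatorname{diag}(-1,1,\dots,1)$ have the properties required of $B_p$ and $B_q$, with the first basis vector as $v_p$ or $v_q$. Their determinants are respectively positive and negative.

Let $B$ be the actual linear part at one of the points. By Lemma \ref{l_components}, there is a smooth path of symmetric forms $S_\sigma$, $\sigma\in[0,1]$, such that $S_0=0$, each $B+S_\sigma$ is non-degenerate, and $B+S_1$ is the desired form. Let $\rho:\R\to[0,1]$ equal $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Set
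\[h(x)=\tfrac12S_{\sigma(x)}(x,x),\qquad\sigma(x)=\rho\big(\epsilon\log(r/|x|)\big).\]
The function $h$ is smooth, supported in $\{|x|\leq r\}$, and $O(r^2)$. Since $|\d\sigma|=O(\epsilon/|x|)$, we have
\[\beta+\d h=(B+S_{\sigma(x)})(x,\cdot)+O(|x|^2)+O(\epsilon|x|).\]
For small $r$ and $\epsilon$, the origin is the only zero of this form in $\{|x|\leq r\}$, and the linear part there is $B+S_1$. We conclude by Lemma \ref{l_graph}.
\end{proof}

\subsection{An adapted tube}

\begin{lemma}\label{l_arc}
There exists an embedded arc $\gamma:I=[-\delta,1+\delta]\to\Sigma$ with $\gamma(0)=p$, $\gamma(1)=q$, $\dot\gamma(0)=v_p$ and $\dot\gamma(1)=v_q$, such that the function $f=\beta(\dot\gamma)$ is positive on $(0,1)$, negative outside $[0,1]$, and has simple zeros at $0$ and $1$.
\end{lemma}

\begin{proof}
By Lemma \ref{l_linear}, short arcs through $p$ and $q$ in the directions $v_p$ and $v_q$ have the required behaviour. Call a path \emph{positive} if $\beta$ is positive on its tangent vectors. Let $x$ be a point just after $p$ on the first arc. Let $y'$ and $y$ be two points, in this order, just before $q$ on the second.

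The complement of the singular points is connected. On it, $\d\beta_{|\ker\beta}$ has rank $2n-2>0$, so $\ker\beta$ is bracket generating. By Chow's theorem, $x$ is joined to $y'$ by a concatenation of orbit segments of vector fields tangent to $\ker\beta$. Add to these fields a small positive multiple of a vector field $Z$ with $\beta(Z)=1$. We obtain a positive path from $x$ to a point close to $y'$. Every point close enough to $y'$ is joined to $y$ by a positive path. Positivity is an open and convex condition on tangent vectors, so we can round the corners. As $\dim\Sigma\geq3$, a small perturbation away from $p$ and $q$ makes the resulting arc embedded.
\end{proof}

The arc $\gamma$ contains no singular point other than $p$ and $q$. The next lemma is where we use that $p$ and $q$ have the same sign.

\begin{lemma}\label{l_symplectic}
After multiplying $\alpha$ by a positive function equal to $1$ on $\gamma$ and near $p$ and $q$, the form $\d\beta$ is symplectic along $\gamma$.
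\end{lemma}

\begin{proof}
Write $(\d\beta)^n=g\,\omega$. For any function $\ell$, equation (\ref{e_X}) gives
\[\big(\d(e^\ell\beta)\big)^n=e^{n\ell}\big(g+n\,\d\ell(X)\big)\,\omega.\]
We have $g>0$ near $p$ and $q$. At the other points of $\gamma$, the vectors $X$ and $\dot\gamma$ are independent, because $X\neq0$, $\beta(X)=0$ and $\beta(\dot\gamma)\neq0$. We can thus choose $\ell$, vanishing on $\gamma$ and near $p$ and $q$, such that $g+n\,\d\ell(X)>0$ along $\gamma$.
\end{proof}

\begin{lemma}\label{l_tube}
Near $\gamma$ there are coordinates $(t,w)\in I\times\R^{2n-1}$ on $\Sigma$ such that $\gamma(t)=(t,0)$ and
\[\beta=a(t,w)\,\d t+\langle b(t,w),\d w\rangle,\qquad a(t,0)=f(t),\qquad b(t,w)=A_tw+O(|w|^2),\]
where the symmetric part of the matrix $A_t$ is positive definite for all $t\in I$.
\end{lemma}

\begin{proof}
The covector $\eta_t=\beta_{\gamma(t)}/f(t)$ extends smoothly to $t=0$ and $t=1$, where it is proportional to $B_p(v_p,\cdot)$ and $B_q(v_q,\cdot)$. It satisfies $\eta_t(\dot\gamma)=1$. Choose tubular coordinates whose slices $\{t=\mathrm{cst}\}$ are tangent to $\ker\eta_t$ along $\gamma$. Then $\beta$ has the stated form, and by Lemma \ref{l_linear} the symmetric part of $A_t$ is positive definite for $t$ close to $0$ or $1$.

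Substituting $t+\frac\kappa2f(t)|w|^2$ for $t$ is a change of coordinates near $\gamma$. It preserves the form of $\beta$ and replaces $A_t$ by $A_t+\kappa f(t)^2\,\Id$. As $f$ vanishes only at $0$ and $1$, it suffices to take $\kappa$ large.
\end{proof}

\subsection{The spiral}

\begin{proof}[Proof of Proposition \ref{p_elimination}]
We use the coordinates of Lemma \ref{l_tube}. Fix $r>0$ so small that, on the tube $\mathcal T=I\times\{|w|\leq r\}$, the form $\d\beta$ is symplectic and
\begin{equation}\label{e_lower}
|b(t,w)|\geq c_0|w|
\end{equation}
for some $c_0>0$. The only singular points in $\mathcal T$ are $p$ and $q$. By Lemma \ref{l_graph}, it is enough to find a $C^0$-small function $h$, supported in the interior of $\mathcal T$, such that $\beta+\d h$ has no zero in $\mathcal T$.

The restriction of $\d\beta$ to the slice through $\gamma(t)$ is, at $w=0$,
\[\Omega_t(v,v')=\langle A_tv,v'\rangle-\langle A_tv',v\rangle.\]
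It is the restriction of a symplectic form to a hyperplane, so it has constant rank $2n-2\geq2$. Choose smooth maps $v_1,v_2:I\to\R^{2n-1}$ with $\Omega_t(v_1(t),v_2(t))=-2$. As $f<0$ outside $[0,1]$, there is a function $k$, supported in the interior of $I$, such that $k^2>f$ on $I$. For $\epsilon>0$, let
\[c(t)=\epsilon\,k(t)\big(\cos(t/\epsilon^2)\,v_1(t)+\sin(t/\epsilon^2)\,v_2(t)\big).\]
All the estimates below are uniform on $\mathcal T$ as $\epsilon\to0$. We have
\begin{equation}\label{e_spiral}
c=O(\epsilon),\qquad\dot c=O(\epsilon^{-1}),\qquad\tfrac12\Omega_t(c,\dot c)=-k^2+O(\epsilon^2).
\end{equation}
Let $\rho(w)$ be a function supported in $\{|w|<r\}$ and equal to $1$ near $\{|w|\leq\frac r2\}$. We set
\[h(t,w)=\rho(w)\Big(\tfrac12\langle A_tc(t),c(t)\rangle-\langle A_tc(t),w\rangle\Big).\]
This function is supported in the interior of $\mathcal T$, and both $h$ and $\partial_wh$ are $O(\epsilon)$.

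Let $(t,w)\in\mathcal T$ be a point where the component $b+\partial_wh$ of $\beta+\d h$ vanishes. By (\ref{e_lower}), $w=O(\epsilon)$. For small $\epsilon$ we thus have $\rho=1$ near $w$, and the equation reads $b(t,w)=A_tc$. As $b(t,w)=A_tw+O(\epsilon^2)$ and $A_t$ is invertible,
\[w=c+O(\epsilon^2).\]
We now compute the component of $\beta+\d h$ along $\d t$ at this point. The terms containing $\dot A_t$ are $O(\epsilon^2)$, and $\langle A_t\dot c,w-c\rangle=O(\epsilon)$. Using (\ref{e_spiral}), we obtain
\begin{align*}
a+\partial_th&=f+\tfrac12\langle A_t\dot c,c\rangle+\tfrac12\langle A_tc,\dot c\rangle-\langle A_t\dot c,w\rangle+O(\epsilon)\\
&=f+\tfrac12\Omega_t(c,\dot c)+O(\epsilon)\\
&=f-k^2+O(\epsilon).
\end{align*}
This is negative for small $\epsilon$, since $f-k^2<0$ on the compact interval $I$. Hence $\beta+\d h$ has no zero in $\mathcal T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_liouville}]
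The form $\lambda$ does not vanish near $\partial W$. After adding the differential of a generic $C^\infty$-small function supported in the interior, its zeros are non-degenerate. The Liouville vector field points outwards and has the same indices as $\lambda$, so these indices add up to $\chi(W)$. Consider the interior of $W$ as the hypersurface $\{\tau=0\}$ in its product with $\R$, with contact form $\d\tau+\lambda$. All the singular points have the same sign. As $\d\lambda$ is symplectic, Lemma \ref{l_symplectic} is not needed, and every modification in the proof of Proposition \ref{p_elimination} adds to $\lambda$ the differential of a $C^0$-small function with compact support. We cancel pairs of zeros with opposite indices until $|\chi(W)|$ zeros remain.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CP22} R.~Cardona and F.~Presas, \emph{An $h$-principle for embeddings transverse to a contact structure}, arXiv:2211.03713.

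\bibitem{delPino17} \'A.~del Pino, \emph{Engel structures and symplectic foliations}, PhD thesis, Universidad Aut\'onoma de Madrid, 2017.

\bibitem{EM02} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem{EP22} Y.~Eliashberg and D.~Pancholi, \emph{Honda--Huang's work on contact convexity revisited}, arXiv:2207.07185.

\bibitem{Geiges08} H.~Geiges, \emph{An introduction to contact topology}, Cambridge Univ. Press, 2008.

\bibitem{Ginzburg97} V.~L.~Ginzburg, \emph{A smooth counterexample to the Hamiltonian Seifert conjecture in $\R^6$}, Internat. Math. Res. Notices (1997), 641--650.

\bibitem{GG03} V.~L.~Ginzburg and B.~Z.~G\"urel, \emph{A $C^2$-smooth counterexample to the Hamiltonian Seifert conjecture in $\R^4$}, Ann. of Math. 158 (2003), 953--976.

\bibitem{Giroux91} E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991), 637--677.

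\bibitem{Giroux01} E.~Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001), 218--262.

\bibitem{Herman99} M.~R.~Herman, \emph{Examples of compact hypersurfaces in $\R^{2p}$, $2p\geq6$, with no periodic orbits}, in: Hamiltonian systems with three or more degrees of freedom, Kluwer, 1999.

\bibitem{HH19} K.~Honda and Y.~Huang, \emph{Convex hypersurface theory in contact topology}, arXiv:1907.06025.

\bibitem{Hormander85} L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{KH95} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.

\bibitem{KK96} G.~Kuperberg and K.~Kuperberg, \emph{Generalized counterexamples to the Seifert conjecture}, Ann. of Math. 144 (1996), 239--268.

\bibitem{Kuperberg94} K.~Kuperberg, \emph{A smooth counterexample to the Seifert conjecture}, Ann. of Math. 140 (1994), 723--732.

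\bibitem{Nash54} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem{Rabinowitz78} P.~H.~Rabinowitz, \emph{Periodic solutions of Hamiltonian systems}, Comm. Pure Appl. Math. 31 (1978), 157--184.

\bibitem{Weinstein71} A.~Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Adv. Math. 6 (1971), 329--346.

\bibitem{Wilson66} F.~W.~Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. 84 (1966), 529--536.

\bibitem{Seifert4} \emph{A smooth counterexample to the Hamiltonian Seifert conjecture in dimension four}, preprint, arXiv:2612.39742.

\end{thebibliography}

\end{document}
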